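\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\diag}[1]{\mathrm{diag}\{#1\}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Impasse Surface of Differential-Algebraic Power System Models: An Optimal Admittance Test and the Exact Range of Load Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A differential-algebraic power system model breaks down on its impasse surface, and this breakdown signals short-term voltage collapse. Song, Hill, Liu and Zhang gave an admittance-based necessary condition for reaching the surface and proved the first of two conjectures of Hiskens on load exponents that exclude it. This paper replaces their condition by the optimal one based on the same admittance data. It also determines all exponents that exclude the surface in every resistive-inductive network. For non-salient generators and common active and reactive exponents $\alpha,\beta$ at two or more buses, the exact range is $(1-2/\alpha)^2+(1-2/\beta)^2\le1$. The classification extends to bus-dependent exponents and subtransient saliency, allows lossy lines and induction motors, and proves the second conjecture of Hiskens. If the exponents in this range exceed one, the network equations have exactly one solution at each state, so the model reduces to an ordinary differential equation. Outside the range we give a test for a prescribed network, which is exact when every bus has a generator.
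\end{abstract}

\section{Introduction}
Short-term voltage dynamics are usually studied with differential-algebraic equations (DAEs). Generators and motors supply the differential part, and the power balance at the buses supplies the algebraic part \cite{vancutsem}. The model is meaningful as long as the algebraic part determines the bus voltages from the machine states. The set where its Jacobian is singular is called the impasse surface, and arrival at this set is associated with voltage collapse \cite{hiskenshill}.

Whether the surface can be reached depends on how the loads respond to voltage. Write $\alpha$ and $\beta$ for the exponents of the active and reactive loads. Hiskens and Hill \cite{hiskenshill} excluded the surface for a system with one load when $\alpha=2$ and $\beta\ge1$. Hiskens \cite{hiskens} conjectured the same for general systems, and made a second conjecture for $\alpha\ge1$ and $\beta=2$. Lesieutre, Sauer and Pai \cite{lesieutre} showed that the network equations are solvable when all exponents exceed one. The surface created by a single ZIP load was examined in \cite{oluic}.

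The closest work is that of Song, Hill, Liu and Zhang \cite{song}. For general networks with non-salient generators, they showed that an impasse requires the smallest singular value of one admittance matrix to be at most the largest entry of another. They proved the first conjecture by diagonal dominance and left the second open. For constant-power loads, Wang, Cui and Wang \cite{wang} gave a row-sum test for nonsingularity, which is also the pointwise test used in \cite{cuisun} and recently in \cite{dai}.

These results work in one direction only. They do not say how much is lost in the tests, and the two conjectures cover just two half-lines in the plane of exponents. This paper makes the following three contributions.

1) We find the optimal necessary condition for an impasse in terms of the admittance data of \cite{song} (see Theorem~\ref{thm:test}). It implies the conditions of \cite{song} and \cite{wang}, and it allows subtransient saliency.

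2) We give a necessary and sufficient condition on the exponents for all resistive-inductive systems to be free of impasse points (see Theorem~\ref{thm:exp}). Both conjectures are special cases. The same condition makes the voltages globally unique (see Theorem~\ref{thm:global}).

3) For exponents outside this range, we give a matrix test that excludes impasse points in a prescribed network at all load levels, together with a converse (see Theorem~\ref{thm:net}).

Several tools are borrowed. The complex form of the Jacobian is that of \cite{song}. The optimality in Theorem~\ref{thm:test} is an instance of the known equality between the structured and the largest singular value of a complex symmetric matrix \cite{yamamoto}, which rests on Takagi's factorization \cite{horn}. The sector bound for a single power law is familiar from the $L^p$ theory of semigroups \cite{liskevich}. Arguments with rotated half-planes are standard for matrix phases \cite{phases}, and monotonicity was applied to power flow on restricted voltage domains in \cite{dvijotham}. We prove the versions that we need.

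Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} presents the results, and Section~\ref{sec:case} works out an example in closed form. Section~\ref{sec:concl} concludes. The proofs are collected in the Appendix.

\textit{Notations:} The imaginary unit is $\jj$, and $\arg$ takes values in $(-\pi,\pi]$. A bar denotes entrywise conjugation and $^*$ the conjugate transpose. The norm is Euclidean, $\sigma$ denotes singular values, $\rho$ is the spectral radius, and $\succ,\succeq$ refer to definiteness.

\section{Differential-algebraic model}\label{sec:model}
We use the model of \cite{song}, except that saliency is retained. A connected network has $n$ buses with voltage phasors $U_i=V_ie^{\jj\theta_i}$. At least one bus is a generator terminal. The vector $\bm x$ collects the states of all machines.

\subsection{Generator model}
The stator equations of the generator at bus $i$ are \cite{milano}
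\begin{align*}
E_{di}-V_{di}&=r_{ai}i_{di}-x''_{qi}i_{qi},\\
E_{qi}-V_{qi}&=r_{ai}i_{qi}+x''_{di}i_{di},
\end{align*}
where $r_{ai}\ge0$ and $x''_{di},x''_{qi}>0$. The internal voltages $E_{di},E_{qi}$ are smooth functions of the state and can take any values at any rotor angle $\delta_i$. Multiplication by $e^{\jj(\delta_i-\pi/2)}$ turns a $dq$ quantity into a network phasor. Let $E_i$ be the phasor of the internal voltage. Solving for the injected current gives
\begin{equation}\label{eq:gen}
I_{gi}=Y_{gi}(E_i-U_i)+S_{gi}e^{\jj2\delta_i}\,\overline{(E_i-U_i)},
\end{equation}
where
\[
Y_{gi}=\frac{r_{ai}-\jj(x''_{di}+x''_{qi})/2}{r_{ai}^2+x''_{di}x''_{qi}},\quad
S_{gi}=\frac{\jj(x''_{di}-x''_{qi})/2}{r_{ai}^2+x''_{di}x''_{qi}}.
\]
The non-salient case treated in \cite{song} is $S_{gi}=0$. Since $|S_{gi}|<|Y_{gi}|$, any current can be supplied at any terminal voltage by a suitable choice of $E_i$. We put $Y_{gi}=S_{gi}=0$ at buses without a generator.

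\subsection{Load model}
The static load at bus $i$ consumes $P_i^0V_i^{\alpha_i}+\jj Q_i^0V_i^{\beta_i}$. It therefore draws the current
\begin{equation}\label{eq:load}
h_i(U_i)=(G_{si}+\jj B_{si})U_i,
\end{equation}
with $G_{si}=P_i^0V_i^{\alpha_i-2}$ and $B_{si}=-Q_i^0V_i^{\beta_i-2}$. A component that is absent may be assigned the exponent $2$. As in \cite{song}, an induction motor enters through the admittance $Y_{mi}$ of its equivalent circuit. This admittance is a smooth function of the slip, and $\re Y_{mi}\ge0\ge\im Y_{mi}$ when the slip is nonnegative.

\subsection{Network model \& algebraic equation}
Let $\bm Y_{\rm bus}=\bm Y_{\rm bus}^T$ be the bus admittance matrix, including shunts. Define
\[
\bm Y_0=\bm Y_{\rm bus}+\diag{Y_{gi}+Y_{mi}}=\bm G_0-\jj\bm L_0,
\]
where $\bm G_0,\bm L_0$ are real symmetric, and let $\bm S=\diag{S_{gi}e^{\jj2\delta_i}}$. The current mismatch is
\begin{equation}\label{eq:F}
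\bm F(\bm x,\bm U)=\bm Y_0\bm U+\bm S\overline{\bm U}+\bm h(\bm U)-\bm I(\bm x),
\end{equation}
where $\bm I(\bm x)$ collects the terms of \eqref{eq:gen} that contain $E_i$. The active and reactive power mismatches satisfy $g_{pi}-\jj g_{qi}=\overline{U_i}F_i$, and the DAE is
\begin{equation}\label{eq:dae}
\dot{\bm x}=\bm f(\bm x,\bm U),\qquad \bm 0=\bm g(\bm x,\bm U).
\end{equation}
The form of $\bm f$ is left unspecified.

\section{Characterizing impasse points}\label{sec:results}
\subsection{Impasse points \& the remaining conjecture}
The impasse surface is the set where the algebraic Jacobian $\bm J_{\rm alg}=\partial\bm g/\partial(\bm\theta,\bm V)$ is singular \cite{hiskenshill}. As usual, we exclude zero voltages, at which polar coordinates degenerate.

\begin{definition}
A point $(\bm x,\bm U)$ is \emph{feasible} if $\bm F(\bm x,\bm U)=\bm0$ and $V_i>0$ for all $i$. It is an \emph{impasse point} if, in addition, $\bm J_{\rm alg}$ is singular.
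\end{definition}

If a system has no impasse point, then no trajectory with nonzero voltages meets the surface, whatever $\bm f$ is. Our converse statements construct impasse points. Which initial conditions lead to such a point depends on $\bm f$ and is not part of those statements.

We quote the second conjecture from the conclusion of \cite{song}, in the network setting of the first.

\begin{conjecture}[\cite{hiskens}]\label{conj}
Consider a lossless system with inductive lines, no shunts, non-salient generators and only static loads. If $P_i^0\ge0$, $Q_i^0\ge0$, $\alpha_i\ge1$ and $\beta_i=2$ for all $i$, then no trajectory with nonzero voltages meets the impasse surface.
\end{conjecture}

\subsection{The optimal admittance test}
Following \cite{song}, define
\begin{align*}
\bm Y_1&=\bm Y_0+\diag{\tfrac{\alpha_i}{2}G_{si}+\jj\tfrac{\beta_i}{2}B_{si}},\\
Y_{2i}&=(1-\tfrac{\alpha_i}{2})G_{si}+\jj(1-\tfrac{\beta_i}{2})B_{si}.
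\end{align*}
Put $d_i=S_{gi}e^{\jj2\delta_i}-Y_{2i}e^{\jj2\theta_i}$ and $\bm D=\diag{d_i}$. By Lemma~\ref{lem:lin} in the Appendix, a feasible point is an impasse point exactly when
\begin{equation}\label{eq:null}
\bm Y_1\bm z+\bm D\overline{\bm z}=\bm0
\end{equation}
has a nonzero solution $\bm z\in\C^n$. With $\bm R=\diag{|d_i|}$ and $\bm Z=\bm Y_1^{-1}$, we introduce the index
\[
\mu=\sigma_{\max}(\bm M),\qquad \bm M=\bm R^{1/2}\bm Z\bm R^{1/2}.
\]
We set $\mu=\infty$ if $\bm Y_1$ is singular.

\begin{theorem}\label{thm:test}
The following hold at every feasible point.
\begin{enumerate}
\item The point is an impasse point only if $\mu\ge1$.
\item If $\mu\ge1$, then \eqref{eq:null} has a nonzero solution after $\bm D$ is replaced by some $\diag{d_i'}$ with $|d_i'|=|d_i|/\mu$.
\item If $\bm Y_1$ is nonsingular and all nonzero $d_i$ have the same argument, then the point is an impasse point if and only if $1$ is a singular value of $\bm M$.
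\item If $\bm Y_1$ is nonsingular, then
\begin{equation}\label{eq:dom}
\mu\le\frac{\max_i|d_i|}{\sigma_{\min}(\bm Y_1)},\quad
\mu\le\max_i\sum_k\frac{|Z_{ik}||d_k|V_k}{V_i}.
\end{equation}
\end{enumerate}
\end{theorem}

Without saliency $|d_i|=|Y_{2i}|$, and Theorem~1 of \cite{song} says that the first bound in \eqref{eq:dom} is at least one at an impasse point. For constant-power loads, $|d_k|V_k$ is the magnitude of the load current, and the second bound gives the test of \cite{wang}. Both results therefore follow from parts 1) and 4).

Part 2) shows that the improvement is final: no test based on $\bm Y_1$ and upper bounds for the $|d_i|$ can certify a point with $\mu\ge1$. Part 3) identifies the worst case as that of aligned arguments. If every bus has a non-salient generator, the angles $\theta_i$ can be aligned in this way by the choice of the $E_i$, without changing $\bm Y_1$ or $\bm R$. Then $\mu=1$ yields an impasse point.

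The gain over \cite{song} can be arbitrarily large, because $\mu$ weighs each load against the strength of the network at its own location. For $K\ge2$, take
\[
\bm Y_1=-\jj\begin{bmatrix}2&-1\\-1&K\end{bmatrix},\qquad \bm R=\varepsilon\,\diag{1,K}.
\]
Then $\mu\le2\varepsilon$, while the first bound in \eqref{eq:dom} is at least $\varepsilon K/2$.

\subsection{The exact range of load exponents}
We next ask which exponents exclude impasse points at all states and load levels. The class of systems is described by a parameter $s\in[0,1)$ that bounds the saliency.

\begin{assumption}\label{ass}
The loads satisfy $P_i^0,Q_i^0\ge0$ for all $i$. At the state considered, $\bm G_0\succeq0$, $\bm L_0\succ0$ and $\diag{|S_{gi}|}\preceq s\bm L_0$.
\end{assumption}

The matrix conditions hold with
\[
s=\max_i\frac{|x''_{di}-x''_{qi}|}{x''_{di}+x''_{qi}}
\]
whenever the lines have nonnegative resistance and positive reactance, the shunts are resistive-inductive, and the slips are nonnegative. Indeed, $\bm G_0$ and $\bm L_0$ are then weighted Laplacians plus nonnegative diagonal matrices, the network is connected, and $|S_{gi}|\le-s\im Y_{gi}$. Line charging and capacitors are allowed as long as the stated inequalities survive.

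\begin{theorem}\label{thm:exp}
Let $n\ge1$, real exponents $\alpha_i,\beta_i$ and $s\in[0,1)$ be given. No $n$-bus system with these exponents has an impasse point at which Assumption~\ref{ass} holds if and only if the following conditions are all satisfied:
\begin{enumerate}
\item[C1)] $\alpha_i\ge1$ and $\beta_i\ge1$ for all $i$;
\item[C2)] $(1-2/\alpha_i)^2+(1-2/\beta_k)^2\le1$ for all $i\ne k$;
\item[C3)] $s=0$, or $(1-2/\alpha_i)^2+s^2<1$ for all $i$.
\end{enumerate}
If a condition fails, such an impasse point occurs already in a lossless radial system with inductive lines, no shunts or motors, at most two generators and at most two loads.
\end{theorem}

For $s=0$, $n\ge2$ and common exponents, the conditions reduce to
\begin{equation}\label{eq:circle}
\Big(1-\frac2\alpha\Big)^2+\Big(1-\frac2\beta\Big)^2\le1,
\end{equation}
a disk in the plane of $(1/\alpha,1/\beta)$. The two conjectures of Hiskens lie on its horizontal and vertical diameters. In particular, if all $\beta_i=2$, then C2) follows from C1), which proves Conjecture~\ref{conj} and extends it to lossy networks with motors. The tempting common generalization $\alpha,\beta\ge1$ is false. On the diagonal $\alpha=\beta$, the exact range is $[4-2\sqrt2,\,4+2\sqrt2]\approx[1.17,6.83]$.

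The conditions have a simple physical meaning. Under C1), define
\begin{equation}\label{eq:angles}
\varphi_i=\arcsin\Big|1-\frac2{\alpha_i}\Big|,\qquad \psi_i=\arcsin\Big|1-\frac2{\beta_i}\Big|.
\end{equation}
To a small voltage perturbation, an active load looks like a conductance rotated by at most $\varphi_i$. A reactive load looks like an inductive admittance rotated by at most $\psi_i$. Two such loads can resonate through an inductive line only if $\varphi_i+\psi_k>\pi/2$, and this is what C2) forbids. Components at the same bus share one voltage angle and cannot attain opposite rotations of this size, so C2) omits $i=k$. A salient generator acts like a reactive load with rotation $\arcsin s$, which leads to C3). Thus the first conjecture survives any saliency, whereas the second fails at $\alpha_i=1$ for every $s>0$.

When all $\alpha_i=2$, the requirements $P_i^0\ge0$ and $\bm G_0\succeq0$ can be dropped, as noted in the proof. Hence the negative loads admitted in Theorem~2 of \cite{song} are covered as well.

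Nonsingularity is a local property. The same conditions also rule out distant second solutions.

\begin{theorem}\label{thm:global}
Suppose C1)--C3) hold, and let $\mathcal X$ be the set of states at which Assumption~\ref{ass} holds.
\begin{enumerate}
\item For each $\bm x\in\mathcal X$, at most one $\bm U$ makes $(\bm x,\bm U)$ feasible.
\item Suppose all exponents exceed one, and set $h_i(0)=0$. For each $\bm x\in\mathcal X$, the equation $\bm F(\bm x,\bm U)=\bm0$ has exactly one solution $\bm U=\bm\Psi(\bm x)$ in $\C^n$. The map $\bm\Psi$ is Lipschitz on compact subsets of $\mathcal X$.
\end{enumerate}
\end{theorem}

In part 2), the model with the current balance as its algebraic equation is equivalent on $\mathcal X$ to the ordinary differential equation $\dot{\bm x}=\bm f(\bm x,\bm\Psi(\bm x))$. This remains true when a bus voltage passes through zero, so the assumption of nonzero voltages is no longer needed. The existence of a solution is in line with \cite{lesieutre}. Uniqueness needs more than exponents above one, as Section~\ref{sec:case} shows.

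\subsection{Role of the network}
When C2) fails, some networks have impasse points, but a particular network may have none. For a vector $\bm\chi$ with entries $\chi_i\in\{\pi/2-\varphi_i,\ \psi_i\}$, define the real symmetric matrix
\[
\bm N(\bm\chi)=\Big[\re\big((\bm Y_0)_{ik}\,e^{\jj(\chi_i+\chi_k)/2}\big)\Big]_{i,k=1}^n .
\]

\begin{theorem}\label{thm:net}
Suppose C1) holds and the generators are non-salient. Fix $\bm Y_0$, that is, the network, the machine parameters and the slips.
\begin{enumerate}
\item If $\bm N(\bm\chi)\succ0$ for every such $\bm\chi$, then no choice of $P_i^0,Q_i^0\ge0$ admits an impasse point.
\item The converse holds if every bus has a generator, the lines are resistive-inductive, and $\alpha_i,\beta_i>1$ and $\varphi_i+\psi_i\ge\pi/2$ for all $i$.
\end{enumerate}
\end{theorem}

In one important case the $2^n$ tests collapse to one. Let $\bm Y_0=-\jj(\bm\Lambda-\bm W)$ be lossless, where $\bm\Lambda$ is its positive diagonal part and $\bm W$ has nonnegative entries. Let the common exponents exceed one and violate \eqref{eq:circle}. After congruence by $\diag{(\sin\chi_i)^{-1/2}}$, the matrix $\bm N(\bm\chi)$ becomes $\bm\Lambda-\bm W$ with every entry for which $\chi_i\ne\chi_k$ multiplied by
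\[
\kappa=\Big(1+\frac{1-\sin(\varphi+\psi)}{2\cos\varphi\,\sin\psi}\Big)^{1/2}>1 .
\]
The spectral radius of a nonnegative matrix is monotone in its entries, so $\kappa\,\rho(\bm\Lambda^{-1}\bm W)<1$ excludes impasse points. In a radial network the $\chi_i$ can alternate across every line. This inequality is therefore also necessary for a radial network with a generator at every bus.

\section{Case study}\label{sec:case}
A non-salient generator with $r_a=0$ and $x''=0.625$ feeds bus 1, and a line of reactance $0.2$ joins bus 1 to bus 2. The loads are $Q_1=0.4V_1$ and $P_2=V_2$, all in per unit. Both draw a current of constant magnitude, so C1) holds and C2) fails.

The line carries a unit current in phase with $U_2$. The feasible points are thus parametrized by $V_2>0$ and a common angle. With $\theta_1=0$ we have $V_1^2=V_2^2+0.04$ and
\[
E=V_1+0.25+\frac{0.125+\jj\,0.625V_2}{V_1},
\]
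so that
\begin{equation}\label{eq:E}
|E|^2=\Big(V_1+\frac14\Big)^2+\frac1{16V_1}+\frac{41}{64}.
\end{equation}
The Jacobian is singular exactly where $|E|$ is stationary along this family. The right side of \eqref{eq:E} is strictly convex, with its minimum at $V_1=0.25$, $V_2=0.15$ and $|E|=\sqrt{73}/8\approx1.068$. A trajectory that starts at $V_1=1$, and along which $|E|$ decays to this value, therefore reaches the impasse surface.

Slightly larger values of $|E|$ admit two feasible voltage profiles. The derivative of $|E|$ changes sign at the minimum, so the impasse point and the non-uniqueness persist for exponents slightly above one. Hence $\alpha,\beta>1$ is insufficient even for a radial feeder with one generator.

To compare the tests, put $r_1=0.2/V_1$ and $r_2=0.5/V_2$. Then $\bm R=\diag{r_1,r_2}$ and
\[
\bm Y_1=\begin{bmatrix}-\jj(6.6+r_1)&5\jj\\5\jj&r_2-5\jj\end{bmatrix}.
\]
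Expanding $\det(r_2^2\bm I_2-\bm Y_1^*\bm Y_1)$ shows that the condition of \cite{song} is met when $\sqrt3\,r_2\ge1.6+r_1$, that is, for $V_2$ below about $0.428$. Expanding $\det(\bm I_2-\bm M^*\bm M)$ shows that $\mu\ge1$ when $V_2(1+4V_1)\le5/16$, that is, for $V_2$ below about $0.155$. The impasse occurs at $V_2=0.150$. There $\mu\approx1.004$, while the first bound in \eqref{eq:dom} is about $1.41$.

\section{Conclusion}\label{sec:concl}
We have found the optimal admittance test for impasse points and the exact set of load exponents that exclude them in all resistive-inductive systems. The latter result proves the remaining conjecture of Hiskens, quantifies the effect of saliency, and yields global uniqueness of the voltages. For a prescribed network, our test is known to be exact only when every bus has a generator. The exact range of exponents for other generator placements, and in particular for radial feeders with one source, remains open.

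\section*{Appendix}
We begin with four lemmas. The real derivative of $h_i$ at $U_i$ in the direction $z$ is written $h_i'[z]$. Since the derivative of $V_i$ in that direction is $(e^{-\jj\theta_i}z+e^{\jj\theta_i}\overline z)/2$, equation \eqref{eq:load} gives
\begin{equation}\label{eq:dh}
h_i'[z]=\big(\tfrac{\alpha_i}2G_{si}+\jj\tfrac{\beta_i}2B_{si}\big)z-Y_{2i}e^{\jj2\theta_i}\overline z .
\end{equation}

The first lemma is Lemma~1 of \cite{song}, extended to salient generators.

\begin{lemma}\label{lem:lin}
A feasible point is an impasse point if and only if some $\bm z\ne\bm0$ satisfies
\begin{equation}\label{eq:null2}
(\bm Y_0\bm z+\bm S\overline{\bm z})_i+h_i'[z_i]=0,\qquad i=1,\dots,n.
\end{equation}
This system is the same as \eqref{eq:null}.
\end{lemma}

\begin{IEEEproof}
At a feasible point $F_i=0$, so the differential of $g_{pi}-\jj g_{qi}=\overline{U_i}F_i$ is $\overline{U_i}\,dF_i$. Moreover, $U_i\ne0$, so $(\bm\theta,\bm V)$ are local coordinates for $\bm U$. Hence $\bm J_{\rm alg}$ is singular exactly when the real derivative of $\bm F$ in $\bm U$ is singular. That derivative is the left side of \eqref{eq:null2}, and \eqref{eq:dh} turns it into \eqref{eq:null}.
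\end{IEEEproof}

For $\alpha_i,\beta_i\ge1$, let $\mathcal K_i$ consist of $0$ and all $w\ne0$ with
\[
\arg w\in[-\tfrac\pi2-\psi_i,\ \varphi_i]\cap(-\pi,\tfrac\pi2).
\]
This sector contains the closed fourth quadrant and need not be convex.

\begin{lemma}\label{lem:sector}
Let $\alpha_i,\beta_i\ge1$ and $P_i^0,Q_i^0\ge0$. For all $z\in\C$ and all nonzero $U,U'$, with the derivative taken at $U$,
\[
\overline z\,h_i'[z]\in\mathcal K_i,\qquad \overline{(U-U')}\big(h_i(U)-h_i(U')\big)\in\mathcal K_i .
\]
If $\alpha_i,\beta_i>1$, the second inclusion holds for all $U,U'\in\C$.
\end{lemma}

\begin{IEEEproof}
We drop the index $i$. For real $u,v$ and $\gamma\ge1$, put
\begin{align*}
p_\gamma&=(u-\jj v)\big((\gamma-1)u+\jj v\big)\\
&=(\gamma-1)u^2+v^2+\jj(2-\gamma)uv .
\end{align*}
We first claim that
\begin{equation}\label{eq:claim}
c_1p_\alpha-\jj c_2p_\beta\in\mathcal K\quad\text{for all }c_1,c_2\ge0 .
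\end{equation}
If $p_\gamma\ne0$, then $\re p_\gamma>0$. The inequality of arithmetic and geometric means gives
\[
2\sqrt{\gamma-1}\,|\im p_\gamma|\le|\gamma-2|\re p_\gamma .
\]
As $4(\gamma-1)+(\gamma-2)^2=\gamma^2$, it follows that $|\arg p_\gamma|\le\arcsin|1-2/\gamma|$ and $|\arg p_\gamma|<\pi/2$. Thus each term of \eqref{eq:claim} lies in $\mathcal K$.

Suppose that both terms are nonzero. Then
\[
\re(p_\alpha\overline{p_\beta})=(u^2+v^2)\big((\alpha-1)(\beta-1)u^2+v^2\big)>0 .
\]
Hence $|\arg p_\alpha-\arg p_\beta|<\pi/2$, which means that $\arg p_\alpha-\arg(-\jj p_\beta)\in(0,\pi)$. The argument of the sum therefore lies between the arguments of the two terms. This proves \eqref{eq:claim}.

Now write $h=P^0k_\alpha-\jj Q^0k_\beta$, where $k_\gamma(U)=|U|^{\gamma-2}U$. For $U=Ve^{\jj\theta}$ and $z=e^{\jj\theta}(u+\jj v)$ we have
\[
k_\gamma'[z]=V^{\gamma-2}e^{\jj\theta}\big((\gamma-1)u+\jj v\big).
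\]
So $\overline z\,k_\gamma'[z]=V^{\gamma-2}p_\gamma$, and \eqref{eq:claim} gives the first inclusion.

The second expression is unchanged by a common rotation of $U$ and $U'$, so we may take $U=Ve^{\jj\vartheta}$ and $U'=V'e^{-\jj\vartheta}$. Put $\lambda=\frac12\ln(V/V')$, $u=\tanh\lambda\,\cos\vartheta$ and $v=\sin\vartheta$. Then $U-U'=(V+V')(u+\jj v)$ and
\[
k_\gamma(U)-k_\gamma(U')=\big(V^{\gamma-1}+(V')^{\gamma-1}\big)\big((\hat\gamma-1)u+\jj v\big),
\]
where $\hat\gamma=1+\tanh((\gamma-1)\lambda)/\tanh\lambda$, and $\hat\gamma=\gamma$ if $\lambda=0$. The function $\tanh$ is odd, and it is increasing and concave on $[0,\infty)$. Hence $\hat\gamma$ lies between $\gamma$ and $2$, so $\hat\gamma\ge1$ and $|1-2/\hat\gamma|\le|1-2/\gamma|$. The second expression thus has the form \eqref{eq:claim} with exponents $\hat\alpha,\hat\beta$, whose sector is contained in $\mathcal K$.

Finally, if $\alpha,\beta>1$ and $U'=0$, the expression equals $P^0V^\alpha-\jj Q^0V^\beta\in\mathcal K$. The case $U=0$ is symmetric.
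\end{IEEEproof}

The next lemma shows which incremental admittances actually occur. Let $\mathcal W_\gamma=\C$ for $\gamma<1$. For $\gamma\ge1$, let $\mathcal W_\gamma$ consist of $0$ and all $w$ with $\re w>0$ and $|\arg w|\le\arcsin|1-2/\gamma|$.

\begin{lemma}\label{lem:real}
Let $z\ne0$ and $w\in\mathcal W_{\alpha_i}\cup(-\jj\mathcal W_{\beta_i})$. Then there are $P_i^0,Q_i^0\ge0$ and $\theta_i$ such that $h_i'[z]=wz$ at $U_i=e^{\jj\theta_i}$.
\end{lemma}

\begin{IEEEproof}
Take $Q_i^0=0$ and $V_i=1$. By \eqref{eq:dh}, as $\theta_i$ varies, $h_i'[z]/z$ traces $P_i^0$ times the circle with center $\alpha_i/2$ and radius $|1-\alpha_i/2|$. For $\alpha_i<1$ this circle encloses the origin. For $\alpha_i=1$ it touches the imaginary axis at the origin. For $\alpha_i>1$ it lies in the open right half-plane and subtends the half-angle $\varphi_i$. In each case its nonnegative multiples fill $\mathcal W_{\alpha_i}$. Taking $P_i^0=0$ gives $-\jj\mathcal W_{\beta_i}$ in the same way.
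\end{IEEEproof}

Put $\eta=\arcsin s$. Under C1), condition C2) says that $\varphi_i+\psi_k\le\pi/2$ for $i\ne k$. Condition C3) says that $\eta=0$, or $\varphi_i+\eta<\pi/2$ for all $i$.

\begin{lemma}\label{lem:sum}
Suppose C1)--C3) and Assumption~\ref{ass} hold. Let $\bm z\ne\bm0$, $w_0=\bm z^*(\bm Y_0\bm z+\bm S\overline{\bm z})$, and $w_i\in\mathcal K_i$ for $i=1,\dots,n$. Then $\sum_{i=0}^nw_i\ne0$. If all exponents exceed one, then
\begin{equation}\label{eq:coercive}
\Big|\sum_{i=0}^nw_i\Big|\ge c\|\bm z\|^2,\quad c=(1-s)\lambda_{\min}(\bm L_0)\cos\frac{\Delta_0}2,
\end{equation}
where $\Delta_0=\pi/2+\max_i\max\{\varphi_i+\eta,\psi_i\}<\pi$.
\end{lemma}

\begin{IEEEproof}
Let $\ell=\bm z^*\bm L_0\bm z>0$. By Assumption~\ref{ass}, $|\bm z^*\bm S\overline{\bm z}|\le s\ell$. Hence $w_0$ is the sum of the nonnegative number $\bm z^*\bm G_0\bm z$ and a point of the disk with center $-\jj\ell$ and radius $s\ell$. Consequently,
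\begin{equation}\label{eq:w0}
-\im w_0\ge(1-s)\ell,\qquad \arg w_0\in[-\tfrac\pi2-\eta,\,0).
\end{equation}

Discard the $w_i$ that vanish and put $\nu_i=\arg w_i$. For distinct $i,k\ge1$, condition C2) gives
\[
\nu_i-\nu_k\le\varphi_i+\tfrac\pi2+\psi_k\le\pi .
\]
For $i\ge1$ we have $\nu_0-\nu_i<\pi$, because $\nu_0<0$ and $\nu_i>-\pi$. We also have $\nu_i-\nu_0\le\nu_i+\pi/2+\eta<\pi$. Here the last step uses $\nu_i<\pi/2$ if $\eta=0$, and C3) otherwise. Thus $\Delta:=\max_{i\ge0}|\nu_i-\nu_0|<\pi$, and the smallest interval containing all $\nu_i$, $i\ge0$, has length at most $\pi$.

Let $\tau$ be the midpoint of this interval. Then $\re(e^{-\jj\tau}w_i)\ge0$ for every $i$. The two endpoints lie on either side of $\nu_0$ at distances at most $\Delta$, so $|\nu_0-\tau|\le\Delta/2$. Therefore
\[
\Big|\sum_{i=0}^nw_i\Big|\ge\re\Big(e^{-\jj\tau}\sum_{i=0}^nw_i\Big)\ge|w_0|\cos\frac\Delta2>0 .
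\]
The bounds on the $\nu_i$ give $\Delta\le\Delta_0$. If all exponents exceed one, then $\varphi_i,\psi_i<\pi/2$, and C3) gives $\Delta_0<\pi$. Now \eqref{eq:coercive} follows from \eqref{eq:w0}.
\end{IEEEproof}

We can now prove the four theorems.

\textit{Proof of Theorem~\ref{thm:test}:}
If $\bm Y_1$ is singular, then 1) is trivial and 2) holds with $d_i'=0$. Assume from now on that $\bm Y_1$ is nonsingular.

Let $\bm z\ne\bm0$ solve \eqref{eq:null}. Write $\bm D=\bm R^{1/2}\bm\Theta\bm R^{1/2}$ with $\bm\Theta$ diagonal and unitary, and put $\bm q=\bm R^{1/2}\bm z$. Then $\bm q\ne\bm0$, since otherwise $\bm Y_1\bm z=\bm0$. Moreover, $\bm q=-\bm M\bm\Theta\overline{\bm q}$. Taking norms proves 1).

We claim that, for $\sigma>0$, the equation
\begin{equation}\label{eq:takagi}
\sigma\bm Y_1\bm z=\bm R\overline{\bm z}
\end{equation}
has a nonzero solution if and only if $\sigma$ is a singular value of $\bm M$. Note that $\bm M$ is symmetric, so $\bm M^*=\overline{\bm M}$.

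If $\bm z\ne\bm0$ solves \eqref{eq:takagi}, then $\bm q=\bm R^{1/2}\bm z\ne\bm0$ satisfies $\bm M\overline{\bm q}=\sigma\bm q$. Hence $\bm M\bm M^*\bm q=\sigma^2\bm q$. Conversely, let $\bm M\bm M^*\bm q_0=\sigma^2\bm q_0$ with $\bm q_0\ne\bm0$. Put $\bm q=\sigma\bm q_0+\bm M\overline{\bm q_0}$, or $\bm q=\jj\bm q_0$ if that vector vanishes. In both cases $\bm M\overline{\bm q}=\sigma\bm q$. The vector $\bm z=\bm Z\bm R^{1/2}\overline{\bm q}$ then satisfies $\bm R^{1/2}\bm z=\sigma\bm q\ne\bm0$ and $\bm R\overline{\bm z}=\sigma\bm R^{1/2}\overline{\bm q}=\sigma\bm Y_1\bm z$. This proves the claim.

Taking $\sigma=\mu$ gives 2), with $d_i'=-|d_i|/\mu$. If $\bm D=e^{\jj\tau}\bm R$, replacing $\bm z$ by $\jj e^{\jj\tau/2}\bm z$ turns \eqref{eq:null} into \eqref{eq:takagi} with $\sigma=1$, which gives 3).

The first bound in 4) is submultiplicativity of the spectral norm. For the second we may assume $\mu>0$. By the claim, $\mu\bm z=\bm Z\bm R\overline{\bm z}$ for some $\bm z\ne\bm0$. Apply the triangle inequality in a row $i$ that maximizes $|z_i|/V_i$.
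\hfill$\blacksquare$

\textit{Proof of Theorem~\ref{thm:exp}:}
\emph{Sufficiency.} Suppose $\bm z\ne\bm0$ solves \eqref{eq:null2}. Multiplying row $i$ by $\overline{z_i}$ and summing gives $\sum_{i=0}^nw_i=0$, where $w_0$ is as in Lemma~\ref{lem:sum} and $w_i=\overline{z_i}\,h_i'[z_i]$. By Lemma~\ref{lem:sector}, $w_i\in\mathcal K_i$. This contradicts Lemma~\ref{lem:sum}.

If all $\alpha_i=2$, there is a shorter argument. Since $p_2$ is real, $\im w_i\le0$ for $i\ge1$, whatever the sign of $P_i^0$. The first inequality in \eqref{eq:w0} does not involve $\bm G_0$ and gives $\im w_0<0$. So the sum is again nonzero.

\emph{Necessity.} Each construction below places a generator with $r_a=0$ and a static load at bus $i$, and in Case 2 also at bus $k$. Every other bus is unloaded and is joined only to bus $i$, by an inductive line. It is given the voltage $U_i$ and the perturbation $z_i$, so its line carries no current and no incremental current. The loads and their voltages come from Lemma~\ref{lem:real}, and the internal voltages are then chosen to make $\bm F=\bm0$. Assumption~\ref{ass} holds in each case, so it remains to solve \eqref{eq:null2} at the loaded buses.

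\emph{Case 1: C1) fails at bus $i$.} Take a non-salient generator with $Y_{gi}=-\jj$, and let $z_i=1$. One of $\mathcal W_{\alpha_i}$ and $-\jj\mathcal W_{\beta_i}$ is the whole plane. We can therefore arrange $h_i'[1]=\jj$, and row $i$ of \eqref{eq:null2} holds.

\emph{Case 2: C1) holds and C2) fails.} Then $\varphi_i+\psi_k>\pi/2$ for some $i\ne k$. Choose $\varphi\in(0,\varphi_i)$ and $\psi\in(0,\psi_k)$ with $\varphi+\psi>\pi/2$. Put
\[
\xi_1=e^{-\jj\varphi}\sin\psi,\quad \xi_2=\jj e^{\jj\psi}\cos\varphi,\quad X=-\cos(\varphi+\psi).
\]
Then $X>0$ and $\xi_1+\xi_2=-\jj X$. Join buses $i$ and $k$ by a line of reactance $X$, and take non-salient generators with $Y_{gi}=Y_{gk}=-\jj\varepsilon$.

The numbers $1/\xi_1$ and $1/\xi_2$ have arguments $\varphi$ and $-\pi/2-\psi$. They are therefore interior points of $\mathcal W_{\alpha_i}$ and $-\jj\mathcal W_{\beta_k}$, respectively. Let $z_i=\xi_1$ and $z_k=-\xi_2$. For small $\varepsilon>0$, Lemma~\ref{lem:real} provides loads with
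\[
h_i'[z_i]=(1/\xi_1+\jj\varepsilon)z_i,\qquad h_k'[z_k]=(1/\xi_2+\jj\varepsilon)z_k .
\]
The incremental line current from $i$ to $k$ is $(z_i-z_k)/(\jj X)=-1$. Rows $i$ and $k$ of \eqref{eq:null2} read $-1+z_i/\xi_1=0$ and $1+z_k/\xi_2=0$, and both hold.

\emph{Case 3: C1) holds and C3) fails.} Then $\eta>0$ and $\varphi_i+\eta\ge\pi/2$ for some $i$. Choose the reactances so that $Y_{gi}=-\jj$ and $|S_{gi}|=s$, and let $z_i=1$. As $\delta_i$ varies, $y=-\jj+S_{gi}e^{\jj2\delta_i}$ traces the circle with center $-\jj$ and radius $s$. Choose the point of tangency with $\arg y=-\pi/2-\eta$. Then $\arg(-y)=\pi/2-\eta$ lies in $(0,\pi/2)$ and is at most $\varphi_i$, so $-y\in\mathcal W_{\alpha_i}$. Arranging $h_i'[1]=-y$ solves row $i$.
\hfill$\blacksquare$

\textit{Proof of Theorem~\ref{thm:global}:}
Fix $\bm x\in\mathcal X$ and let $\bm z=\bm U-\bm U'\ne\bm0$. By \eqref{eq:F},
\[
\bm z^*\big(\bm F(\bm x,\bm U)-\bm F(\bm x,\bm U')\big)=\sum_{i=0}^nw_i,
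\]
where $w_0$ is as in Lemma~\ref{lem:sum} and $w_i=\overline{z_i}\,(h_i(U_i)-h_i(U_i'))$. If all voltages are nonzero, Lemmas~\ref{lem:sector} and~\ref{lem:sum} show that the sum is nonzero. This proves 1).

If all exponents exceed one, the same lemmas and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:expand}
\|\bm F(\bm x,\bm U)-\bm F(\bm x,\bm U')\|\ge c(\bm x)\|\bm U-\bm U'\|
\end{equation}
for all $\bm U,\bm U'\in\C^n$. The continuous map $\bm F(\bm x,\cdot)$ is therefore injective and has closed range. By invariance of domain, a continuous injection of $\mathbb R^{2n}$ into itself has open range \cite[Thm.~2B.3]{hatcher}. The map is thus onto, and $\bm\Psi(\bm x)$ exists and is unique.

On a compact subset of $\mathcal X$ we have $c(\bm x)\ge c_0>0$. Taking $\bm U'=\bm0$ in \eqref{eq:expand} gives $\|\bm\Psi(\bm x)\|\le\|\bm I(\bm x)\|/c_0$, so $\bm\Psi$ is bounded there. For two states in this subset, \eqref{eq:expand} gives
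\[
c_0\|\bm\Psi(\bm x)-\bm\Psi(\bm x')\|\le\|\bm F(\bm x,\bm\Psi(\bm x'))-\bm F(\bm x',\bm\Psi(\bm x'))\| .
\]
The term $\bm h$ cancels on the right, and $\bm Y_0,\bm S,\bm I$ are smooth in $\bm x$. The right side is therefore at most a constant times $\|\bm x-\bm x'\|$.
\hfill$\blacksquare$

\textit{Proof of Theorem~\ref{thm:net}:}
Let $\mathcal H(\chi)=\{w:\re(e^{\jj\chi}w)\ge0\}$ and $\bm\Phi=\diag{e^{\jj\chi_i/2}}$. The matrix $\widetilde{\bm Y}=\bm\Phi\bm Y_0\bm\Phi$ is symmetric with real part $\bm N(\bm\chi)$. The half-planes $\mathcal H(\psi_i)$ and $\mathcal H(\pi/2-\varphi_i)$ correspond to the angle ranges $[-\pi/2-\psi_i,\,\pi/2-\psi_i]$ and $[\varphi_i-\pi,\,\varphi_i]$. Together they cover $\mathcal K_i$.

1) Let $\bm z\ne\bm0$ solve \eqref{eq:null2} with $\bm S=\bm0$. By Lemma~\ref{lem:sector}, $w_i=\overline{z_i}\,h_i'[z_i]\in\mathcal K_i$, so we can choose each $\chi_i$ with $w_i\in\mathcal H(\chi_i)$. Multiply row $i$ by $e^{\jj\chi_i}\overline{z_i}$, sum, and take real parts. With $\bm\xi=\bm\Phi^{-1}\bm z$, the result is
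\[
\bm\xi^*\bm N(\bm\chi)\bm\xi+\sum_i\re(e^{\jj\chi_i}w_i)=0 .
\]
This is impossible if $\bm N(\bm\chi)\succ0$.

2) The hypotheses imply $\varphi_i,\psi_i\in(0,\pi/2)$, and hence $\chi_i\in(0,\pi/2)$. Since $\varphi_i+\psi_i\ge\pi/2$, both half-planes lie in $\mathcal K_i$, and $\mathcal K_i=\mathcal W_{\alpha_i}\cup(-\jj\mathcal W_{\beta_i})$.

Suppose that some $\bm N=\bm N(\bm\chi)$ is not positive definite. A line of admittance $g-\jj b\ne0$, with $g,b\ge0$, contributes the off-diagonal entry
\[
N_{ik}=-g\cos\tfrac{\chi_i+\chi_k}2-b\sin\tfrac{\chi_i+\chi_k}2<0 .
\]
The network is connected, so $m\bm I_n-\bm N$ is nonnegative and irreducible for large $m$. By the Perron--Frobenius theorem, the largest eigenvalue of such a matrix has a positive eigenvector \cite[Thm.~8.4.4]{horn}. Hence $\bm N\bm u=-t\bm u$ with $t\ge0$ and all $u_i>0$.

Put $\bm z=\bm\Phi\bm u$ and $w_i=-e^{-\jj\chi_i}(\widetilde{\bm Y}\bm u)_i/u_i$. Then $(\bm Y_0\bm z)_i+w_iz_i=0$ and $\re(e^{\jj\chi_i}w_i)=t\ge0$, so $w_i\in\mathcal H(\chi_i)\subseteq\mathcal K_i$. Lemma~\ref{lem:real} provides loads and voltages with $h_i'[z_i]=w_iz_i$. Every bus has a generator, so the internal voltages can be chosen to make this point feasible. By Lemma~\ref{lem:lin}, it is an impasse point.
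\hfill$\blacksquare$

\begin{thebibliography}{99}
\footnotesize
\bibitem{vancutsem} T. Van Cutsem and C. Vournas, \emph{Voltage Stability of Electric Power Systems}. Kluwer, 1998.
\bibitem{hiskenshill} I. A. Hiskens and D. J. Hill, ``Energy functions, transient stability and voltage behaviour in power systems with nonlinear loads,'' \emph{IEEE Trans. Power Syst.}, vol.~4, no.~4, 1989.
\bibitem{hiskens} I. A. Hiskens, Ph.D. dissertation, University of Newcastle, Australia, 1990. Cited as reported in \cite{song}.
\bibitem{lesieutre} B. C. Lesieutre, P. W. Sauer, and M. A. Pai, ``Existence of solutions for the network/load equations in power systems,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~46, no.~8, pp.~1003--1011, 1999.
\bibitem{oluic} M. Olui\'c \emph{et al.}, ``On the nature of voltage impasse regions in power system dynamics studies,'' \emph{IEEE Trans. Power Syst.}, vol.~33, 2018.
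\bibitem{song} Y. Song, D. J. Hill, T. Liu, and X. Zhang, ``Impasse surface of differential-algebraic power system models: An interpretation based on admittance matrices,'' \emph{IEEE Trans. Autom. Control}, 2021, arXiv:2007.03418.
\bibitem{wang} Z. Wang, B. Cui, and J. Wang, ``A necessary condition for power flow insolvability in power distribution systems with distributed generators,'' \emph{IEEE Trans. Power Syst.}, vol.~32, 2017, arXiv:1707.02675.
\bibitem{cuisun} B. Cui and X. A. Sun, ``A new voltage stability-constrained optimal power flow model: Sufficient condition, SOCP representation, and relaxation,'' \emph{IEEE Trans. Power Syst.}, vol.~33, 2018, arXiv:1705.10372.
\bibitem{dai} X. Dai, ``DistFlow and its conic relaxation: Regularity, monotonicity, and hybrid exactness via graph decomposition,'' arXiv:2610.41220, 2026.
\bibitem{yamamoto} S. Yamamoto and H. Kimura, ``On structured singular values of reciprocal matrices,'' in \emph{Proc. American Control Conf.}, 1995.
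\bibitem{horn} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, 2013.
\bibitem{liskevich} V. A. Liskevich and M. A. Perelmuter, ``Analyticity of submarkovian semigroups,'' \emph{Proc. Amer. Math. Soc.}, vol.~123, 1995.
\bibitem{phases} D. Wang, W. Chen, S. Z. Khong, and L. Qiu, ``On the phases of a complex matrix,'' \emph{Linear Algebra Appl.}, vol.~593, 2020.
\bibitem{dvijotham} K. Dvijotham, S. Low, and M. Chertkov, ``Solving the power flow equations: A monotone operator approach,'' arXiv:1506.08472, 2015.
\bibitem{milano} F. Milano, \emph{Power System Modelling and Scripting}. Springer, 2010.
\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}. Cambridge Univ. Press, 2002.
\end{thebibliography}
\end{document}
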